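\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PI}{\mathbb{P}_{\vec I}}
\newcommand{\IU}{IU_{\omega_1}}
\newcommand{\IS}{IS_{\omega_1}}
\newcommand{\IC}{IC_{\omega_1}}
\newcommand{\UC}{UC_{\omega_1}}
\newcommand{\uh}{\upharpoonright}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Col}{Col}

\begin{document}
\title[Towers on internally unbounded sets]{Martin's Maximum and towers on internally unbounded sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

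\begin{abstract}
Cox and Viale proved that under Martin's Maximum (MM) no presaturated tower of ideals concentrates on the $\omega_1$-guessing, internally stationary sets. They asked whether such a tower can concentrate on the $\omega_1$-guessing, internally unbounded sets. We show that it cannot, and that guessing plays no role: under MM, every tower of inaccessible height $\delta$ which concentrates on internally unbounded sets is forcing equivalent to $\Col(\omega,\delta)$. We also remove the guessing hypothesis and the Tree Property from their theorems on single ideals, assuming only $\neg CH$ in their place.

Finally, we point out that ``internally unbounded'' cannot be weakened to ``$\omega$-closed'', and that MM cannot be weakened to $PFA^{+\omega_1}$.
\end{abstract}

\maketitle

\section{Introduction}

Forcing with a tower of ideals $\vec I$ produces an elementary embedding of $V$ whose critical point can be as small as $\omega_2$. The tower is \emph{presaturated} if its height remains a regular cardinal, and in that case the target model is wellfounded and highly closed. Woodin's stationary towers are the basic examples (see \cite{Larson}). Under strong forcing axioms, the existence of a presaturated tower with critical point $\omega_2$ depends on how many of their own countable subsets the models in the tower contain. The usual measures of this are the classes
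\[
IA_{\omega_1}\subseteq \IC\subseteq \IS\subseteq \IU\subseteq \UC
\]
of internally approachable, internally club, internally stationary, internally unbounded, and $\omega$-closed models of size $\omega_1$ (see Section \ref{sub_classes}).

Foreman and Magidor \cite{FM} showed that under MM the stationary tower on $IA_{\omega_1}$ is not presaturated. Cox and Viale \cite{CV} considered arbitrary towers on the class $G_{\omega_1}$ of $\omega_1$-guessing models. They proved that $RP([\omega_2]^\omega)$ rules out presaturated towers on $G_{\omega_1}\cap\IC$, and that $SRP(\omega_2)$ together with the Tree Property at $\omega_2$ rules them out on $G_{\omega_1}\cap \IS$. In Section 7 of \cite{CV} they asked whether MM is consistent with a presaturated tower on $G_{\omega_1}\cap\IU$. By a later theorem of Krueger \cite{Krueger}, every tower on $G_{\omega_1}$ concentrates on $\IU$, so this is the question for all guessing models.

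Our main theorem answers it. Here $u_2$ is the second uniform indiscernible.

\begin{theorem}\label{thm_main}
Let $\delta$ be inaccessible. Assume that $u_2=\omega_2$ and that every subset of $\delta$ has a sharp. If $\vec I$ is a tower of height $\delta$ which concentrates on $\IU$, then $\PI$ is forcing equivalent to $\Col(\omega,\delta)$.
\end{theorem}

\begin{corollary}\label{cor_MM}
Assume MM, or just $SRP(\theta)$ for all regular $\theta\ge\omega_2$. Then every tower of inaccessible height which concentrates on $\IU$ or on $G_{\omega_1}$ makes its height countable. In particular no such tower is presaturated, or even preserves $\omega_1$.
\end{corollary}

This applies to the tower of Foreman and Magidor, and to the precipitous tower constructed in Section 6 of \cite{CV}.

The proofs in \cite{CV} rest on Viale's Isomorphism Theorem \cite{Viale}, which needs internal stationarity. We return instead to the strategy of \cite{FM}, which is to play $u_2=\omega_2$ against a preservation theorem. Foreman and Magidor showed that, given large cardinals, $u_2$ is not increased by a forcing which keeps each $([\lambda]^\omega)^V$ stationary. It turns out to be enough that these sets stay cofinal.

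\begin{theorem}\label{thm_cover}
Let $\mathbb P$ be a poset of size at most $\delta$, where $\delta$ is an infinite cardinal all of whose subsets have sharps. Let $G$ be $(V,\mathbb P)$-generic, and suppose that $(V,V[G])$ has the countable covering property. Then $(\omega_1^+)^{L[y]}<\omega_2^V$ for every real $y\in V[G]$.
\end{theorem}

For related preservation results see \cite{CaS}. For forcings which do increase $u_2$ see \cite{KLZ,ClS,DV}.

Cox and Viale derived their two theorems from stronger statements about single ideals. We improve these as well.

\begin{theorem}\label{thm_ideals}
Assume that CH fails.
\begin{enumerate}
\item If $RP([\omega_2]^\omega)$ holds, then no ideal concentrating on $\IC$ bounds its completeness.
\item If $SRP(\omega_2)$ holds, then no ideal concentrating on $\IS$ bounds its completeness.
\end{enumerate}
Hence, under the respective hypothesis, no tower of inaccessible height on that class has the weak Chang property.
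\end{theorem}

Guessing models exist only if CH fails, so Theorem \ref{thm_ideals} contains both results of \cite{CV}. We do not know whether it extends to $\IU$ under MM; see Section \ref{sec_questions}.

Finally, Theorem \ref{thm_main} does not extend to the last class in the chain above.

\begin{theorem}\label{thm_UC}
If $\delta$ is a Woodin cardinal, then there is a presaturated tower of height $\delta$ which concentrates on $\UC$.
\end{theorem}

Stationary towers on closed sets are due to Foreman and Magidor \cite{FM} (see also \cite{Yaar}), and we claim no novelty for Theorem \ref{thm_UC}. We include a proof of the form we need because it shows that $\IU$ is the exact boundary.

Section \ref{sec_prelim} collects definitions and the results we quote. Section \ref{sec_cover} proves Theorem \ref{thm_cover}, and Section \ref{sec_main} proves Theorem \ref{thm_main} and Corollary \ref{cor_MM}. Section \ref{sec_ideals} proves Theorem \ref{thm_ideals}. Section \ref{sec_UC} proves Theorem \ref{thm_UC} and explains why $PFA^{+\omega_1}$ does not suffice in Corollary \ref{cor_MM}. Section \ref{sec_questions} lists open problems.

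\section{Preliminaries}\label{sec_prelim}

\subsection{Classes of models}\label{sub_classes}

Let $M\prec H_\theta$, where $\theta\geq\omega_2$ is regular, and suppose $|M|=\omega_1\subseteq M$. Then $M$ belongs to $\IC$, $\IS$ or $\IU$ if $M\cap[M]^\omega$ respectively contains a club, is stationary, or is cofinal in $[M]^\omega$. It belongs to $IA_{\omega_1}$ if it is the union of a continuous $\omega_1$-chain of countable sets all of whose proper initial segments are in $M$. It belongs to $\UC$ if $\sup x\in M$ for every countable set of ordinals $x\subseteq M$.

A subset of $M$ is \emph{bounded} if it is included in an element of $M$. We have $M\in G_{\omega_1}$ if every bounded $x\subseteq M$ such that $x\cap a\in M$ for all countable $a\in M$ has the form $e\cap M$ with $e\in M$.

\begin{fact}[Krueger {\cite[Theorem 1.4]{Krueger}}]\label{fact_Krueger}
If $M\in G_{\omega_1}$, then every countable bounded subset of $M$ is included in a countable element of $M$. Consequently $M\cap H_\lambda\in\IU$ whenever $\lambda\ge\omega_2$ is regular and $H_\lambda\in M$.
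\end{fact}

The pair $(V,V[G])$ has the \emph{countable covering property} if every subset of $V$ which is countable in $V[G]$ is included in a set which is countable in $V$. This implies that $\omega_1$ is preserved.

\subsection{Reflection principles and sharps}

A set $P\subseteq[X]^\omega$, where $\omega_1\subseteq X$, is \emph{projective stationary} if $\{x\in P: x\cap\omega_1\in T\}$ is stationary for each stationary $T\subseteq\omega_1$. The principle $SRP(\theta)$ says that every projective stationary subset of $[H_\theta]^\omega$ contains a continuous elementary $\in$-chain of length $\omega_1$. The principle $RP([\omega_2]^\omega)$ says that for each stationary $P\subseteq[\omega_2]^\omega$ there is $X\subseteq\omega_2$ with $|X|=\omega_1\subseteq X$ such that $P\cap[X]^\omega$ is stationary in $[X]^\omega$.

MM implies $SRP(\theta)$ for all regular $\theta\ge\omega_2$. The principle $SRP(\omega_2)$ implies $RP([\omega_2]^\omega)$ and the saturation of $NS_{\omega_1}$. By a theorem of Todorcevic, $RP([\omega_2]^\omega)$ implies $2^\omega\le\omega_2$. For these facts see \cite{FJ} and \cite[Chapter 37]{Jech}.

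\begin{fact}[Veli\v ckovi\'c {\cite[Section 3]{Vel}}, as stated in \cite{CV}]\label{fact_Vel}
Given a club $C\subseteq[\omega_2]^\omega$, a stationary $T\subseteq\omega_1$ and a real $r$, there are $a_0,a_1,a_2\in C$ with $a_0\cap\omega_1=a_1\cap\omega_1=a_2\cap\omega_1\in T$ and $r\in L[a_0,a_1,a_2]$.
\end{fact}

If every real has a sharp, then
\[
u_2=\sup\{(\omega_1^+)^{L[y]}: y\subseteq\omega\}.
\]
Here and below, $\omega_1$ is computed in $V$ and its successor in $L[y]$.

\begin{fact}[Woodin {\cite[Theorem 3.17]{Woodin}}]\label{fact_Woodin}
If $NS_{\omega_1}$ is saturated and $\wp(\omega_1)^\#$ exists, then $u_2=\omega_2$.
\end{fact}

\subsection{Towers of ideals}

All ideals are proper, normal, fine and countably complete. Let $\delta$ be inaccessible and let $U$ be an unbounded set of regular cardinals in $[\omega_2,\delta)$. A \emph{tower of height $\delta$} is a sequence $\vec I=\langle I_\lambda:\lambda\in U\rangle$, with $I_\lambda$ an ideal on $\wp_{\omega_2}(H_\lambda)$, such that for $\lambda<\mu$ in $U$,
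\[
S\in I_\lambda\iff\{M\in\wp_{\omega_2}(H_\mu):M\cap H_\lambda\in S\}\in I_\mu .
\]
It \emph{concentrates} on a class if each $I_\lambda$ does. The poset $\PI$ consists of the pairs $(\lambda,S)$ with $\lambda\in U$ and $S\in I_\lambda^+$. We put $(\mu,T)\le(\lambda,S)$ if $\mu\ge\lambda$ and $M\cap H_\lambda\in S$ for all $M\in T$. Thus $\PI\subseteq V_\delta$ and $|\PI|=\delta$.

A generic filter $G$ yields an ultrapower $j:V\to N$ satisfying \L o\'s's Theorem. We identify the wellfounded part of $N$ with its transitive collapse. The following is standard; see \cite{Foreman} or \cite[Section 2.4]{CV}.

\begin{fact}\label{fact_tower}
Suppose $\vec I$ concentrates on $\{M:|M|=\omega_1\subseteq M\}$, and let $\lambda\in U$.
\begin{enumerate}
\item $V_\delta\subseteq N$ and $j\uh H_\lambda\in N$.
\item For $(\lambda,S)\in\PI$, we have $(\lambda,S)\in G$ iff $N\models j[H_\lambda]\in j(S)$.
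\item $j(\omega_1^V)=\omega_1^V$ and $N\models|H_\lambda^V|=\omega_1$.
\end{enumerate}
\end{fact}

An ideal on $\wp_{\omega_2}(H_\theta)$ with completeness $\omega_2$ \emph{bounds its completeness} if for each $f:\omega_2\to\omega_2$, almost all $M$ satisfy $\otp(M\cap\theta)>f(M\cap\omega_2)$. A tower as in Fact \ref{fact_tower} has the \emph{weak Chang property} if it forces $j(\omega_2)=\delta$. Both notions are due to Cox.

\begin{fact}[{\cite[Section 3]{CV}}]\label{fact_Chang}
A presaturated tower as in Fact \ref{fact_tower} has the weak Chang property. If such a tower has the weak Chang property, then the restriction of one of its ideals to a positive set bounds its completeness.
\end{fact}

\section{Countable covering and $u_2$}\label{sec_cover}

In this section we prove Theorem \ref{thm_cover}. The point is that, by indiscernibility, one condition decides all the values of a given Skolem term of $L[y]$. So only countably many conditions have to be covered.

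\begin{proof}[Proof of Theorem \ref{thm_cover}]
We may assume that the conditions of $\mathbb P$ are ordinals below $\delta$. Let $\dot y$ be a nice name for $y$, and let $A\subseteq\delta$ code $\mathbb P$ and $\dot y$. Then $G$ is generic over $L[A]$, and $y\in L[A][G]$.

Since $A^\#$ exists, the cardinals above $\delta$ are indiscernibles for $L[A]$ over parameters in $\delta\cup\{A\}$. There is also a nontrivial elementary embedding of $L[A]$ into itself with critical point above $\delta$. It lifts to $L[A][G]$ and then restricts to $L[y]$, so $y^\#$ exists in $V[G]$.

In $V$, fix a set $C$ of cardinals above $\delta$ with order type $\omega_1+\omega$, and a cardinal $\Omega>\sup C$. These remain cardinals in $V[G]$, so they are Silver indiscernibles for $L[y]$, and $L_\Omega[y]\prec L[y]$. Let $X$ be the Skolem hull of $C$ in $L_\Omega[y]$. We estimate $\otp(X\cap\Omega)$ in two ways.

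Let $\langle i_\xi\rangle_\xi$ enumerate the Silver indiscernibles for $L[y]$. Then $X$ is isomorphic to the hull of $\{i_\xi:\xi<\omega_1+\omega\}$, which is $L_{i_{\omega_1+\omega}}[y]$. We have $i_{\omega_1}=\omega_1$, and each $i_\xi$ is a cardinal of $L[y]$. Therefore
\begin{equation}\label{eq_lower}
(\omega_1^+)^{L[y]}\le i_{\omega_1+1}<\otp(X\cap\Omega).
\end{equation}

Now let $t$ be a Skolem term, $p\in\mathbb P$, and $\vec c$ an increasing tuple from $C$ of the right length. Let $F_{t,p}(\vec c)$ be the ordinal $\alpha$, if there is one, such that
\[
L[A]\models\quad p\Vdash t^{L_\Omega[\dot y]}(\vec c)=\alpha .
\]
The partial map $(t,p,\vec c)\mapsto F_{t,p}(\vec c)$ is in $V$. The assertion that $F_{t,p}(\vec c)$ is defined is a statement in $L[A]$ about $A$, $t$, $p$ and the increasing tuple of indiscernibles $(\vec c,\Omega)$. So its truth does not depend on $\vec c$.

Suppose $t^{L_\Omega[y]}$ takes an ordinal value at some increasing tuple from $C$. Choose $p_t\in G$ deciding that value. Then $F_{t,p_t}$ is defined at every increasing tuple from $C$. Since $p_t\in G$,
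\[
t^{L_\Omega[y]}(\vec c)=F_{t,p_t}(\vec c)\quad\text{for all such }\vec c .
\]
There are only countably many terms, so some $a\subseteq\mathbb P$ which is countable in $V$ contains every $p_t$. Let $B$ be the set of all values $F_{t,p}(\vec c)$, where $t$ is a term, $p\in a$, and $\vec c$ is an increasing tuple from $C$. Then $B\in V$, $|B|^V\le\omega_1$, and $X\cap\Omega\subseteq B$. Hence
\[
\otp(X\cap\Omega)\le\otp(B)<\omega_2^V .
\]
Together with \eqref{eq_lower}, this proves the theorem.
\end{proof}

\section{MM and towers on $\IU$}\label{sec_main}

\subsection{Two lemmas}

Both lemmas are theorems of ZFC. The first transfers internal unboundedness from the generic ultrapower to the whole generic extension.

\begin{lemma}\label{lem_towercover}
Let $\vec I$ be a tower of inaccessible height $\delta$ which concentrates on $\IU$. Let $G$ be generic, with ultrapower $j:V\to N$, and suppose $\cf^{V[G]}(\delta)>\omega$. Then $(V,V[G])$ has the countable covering property, and $N$ is wellfounded.
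\end{lemma}

\begin{proof}
Let $s:\omega\to V$ be in $V[G]$, with name $\dot s$. In $V$, choose for each $n$ an antichain $A_n$ which is maximal among the antichains of conditions deciding $\dot s(n)$. Let $p_n$ be the unique element of $G\cap A_n$. Since $\cf^{V[G]}(\delta)>\omega$, there is $\lambda\in U$ such that $x=\{p_n:n<\omega\}\subseteq H^V_\lambda$.

By Fact \ref{fact_tower}(1), $N$ contains $\PI\cap H^V_\lambda$, $\langle A_n\cap H^V_\lambda:n<\omega\rangle$ and $j\uh H^V_\lambda$. By Fact \ref{fact_tower}(2), it computes $G\cap H^V_\lambda$ from these. So $\langle p_n:n<\omega\rangle\in N$, and in $N$ the set $j[x]$ is a countable subset of $j[H^V_\lambda]$. By \L o\'s's Theorem, $N\models j[H^V_\lambda]\in\IU$. Hence there is $a\in H^V_\lambda$ such that
\[
N\models\text{``$j(a)$ is countable and $j[x]\subseteq j(a)$''}.
\]
By elementarity, $a$ is countable in $V$ and $x\subseteq a$. Collect, for all $n$, the values which the members of $a\cap A_n$ force for $\dot s(n)$. The resulting set is countable in $V$ and includes $\ran(s)$. This proves covering.

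Suppose that $V[G]$ contains a descending sequence $\langle[f_n]_G:n<\omega\rangle$ of ordinals of $N$. Here each $f_n\in V$ is an ordinal-valued function on some $\wp_{\omega_2}(H_\lambda)$. By covering, there is a sequence $\langle g_k:k<\omega\rangle\in V$ of such functions which lists every $f_n$. Since $\delta$ is regular in $V$, we may lift all the $g_k$ to a single level $\mu\in U$. The function $M\mapsto\{g_k(M):k<\omega\}$ then represents a set which, in $N$, is a countable set of ordinals containing every $[f_n]_G$. So $N$ maps it in an order-preserving way into $j(\omega_1^V)=\omega_1^V$. This is impossible.
\end{proof}

The second lemma is a special case of a result of Shelah \cite[Chapter VII, Lemma 4.9]{Shelah}. We give the short proof.

\begin{lemma}\label{lem_Shelah}
Let $\delta$ be regular and uncountable, let $|\mathbb P|\le\delta$, and let $G$ be generic. If $\cf(\delta)=\omega$ and $|\delta|\le\aleph_1$ in $V[G]$, then $\delta$ is countable in $V[G]$.
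\end{lemma}

\begin{proof}
In $V$, fix unbounded sets $X_\alpha\subseteq\delta$, for $\alpha<\delta^+$, with bounded pairwise intersections. For each $\gamma<\delta^+$, the sets $X_\alpha$ with $\alpha<\gamma$ can be made pairwise disjoint by removing a bounded part from each. To see this, list them in order type at most $\delta$ and use the regularity of $\delta$.

Suppose $|\delta|=\aleph_1$ in $V[G]$, and work there. By the $\delta^+$-chain condition, $(\delta^+)^V=\omega_2$. Write $\delta$ as an increasing union of countable sets $B_i$, $i<\omega_1$. Since $\cf(\delta)=\omega$, for each $\alpha$ there is $i$ such that $X_\alpha\cap B_i$ is unbounded in $\delta$. Some $i$ works for $\omega_2$ many $\alpha$, and hence for uncountably many $\alpha$ below some $\gamma<\omega_2$. Then the countable set $B_i$ meets uncountably many pairwise disjoint sets, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}

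Let $G$ be any $(V,\PI)$-generic filter, with ultrapower $j:V\to N$.

Suppose first that $\cf^{V[G]}(\delta)>\omega$. By Lemma \ref{lem_towercover}, $(V,V[G])$ has the countable covering property and $N$ is an inner model of $V[G]$. By Fact \ref{fact_tower}(3), $\omega_1^N=\omega_1^V$ and $\omega_2^V<\omega_2^N$. By elementarity, $N\models u_2=\omega_2$. So there is a real $y\in N$ with
\[
(\omega_1^+)^{L[y]}>\omega_2^V .
\]
Since $|\PI|=\delta$, this contradicts Theorem \ref{thm_cover}.

Thus $\cf^{V[G]}(\delta)=\omega$. By Fact \ref{fact_tower}(3), every ordinal below $\delta$ has size at most $\aleph_1$ in $V[G]$, and therefore so does $\delta$. By Lemma \ref{lem_Shelah}, $\delta$ is countable in $V[G]$.

As $G$ was arbitrary, $\PI$ is a poset of size $\delta$ which forces $\delta$ to be countable. Every such poset has the same Boolean completion as $\Col(\omega,\delta)$ \cite[Lemma 26.7]{Jech}. \qed

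\subsection{Proof of Corollary \ref{cor_MM}}

Under the hypothesis, for every regular $\theta\ge\omega_2$, each stationary set of $\omega$-cofinal ordinals in $\theta$ reflects (see \cite{FJ}). So $\square_\kappa$ fails for all uncountable $\kappa$. By Jensen's Covering Lemma for the models $L[A]$, every set has a sharp. Also $NS_{\omega_1}$ is saturated, so $u_2=\omega_2$ by Fact \ref{fact_Woodin}. Theorem \ref{thm_main} now applies to every tower on $\IU$.

Suppose $\vec I$ concentrates on $G_{\omega_1}$. Given $\lambda\in U$, choose $\mu\in U$ with $H_\lambda\in H_\mu$. By Fact \ref{fact_Krueger}, $I_\mu$-almost every $M$ satisfies $M\cap H_\lambda\in\IU$. So $\vec I$ concentrates on $\IU$. \qed

\section{Reflection and ideals on $\IC$ and $\IS$}\label{sec_ideals}

In this section we prove Theorem \ref{thm_ideals}. The outline follows Sections 4 and 5 of \cite{CV}. The difference is that we do not assemble the models into a single model of height $\omega_2$, which is where guessing and the Tree Property were used. We only count their countable sets of ordinals.

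Following Friedman and Krueger \cite{FK}, call $\mathcal A\subseteq[\omega_2]^\omega$ \emph{thin} if $\{x\cap\beta:x\in\mathcal A\}$ has size at most $\omega_1$ for each $\beta<\omega_2$. The next lemma applies in particular to thin sets. It is a variant of the theorem of Baumgartner and Taylor \cite{BT} on the size of clubs.

\begin{lemma}\label{lem_thin}
Assume $2^\omega>\omega_1$. If $\mathcal A\subseteq[\omega_2]^\omega$ and $|\mathcal A\cap[\beta]^\omega|\le\omega_1$ for all $\beta<\omega_2$, then $[\omega_2]^\omega\setminus\mathcal A$ is projective stationary.
\end{lemma}

\begin{proof}
Let $T\subseteq\omega_1$ be stationary and let $F:[\omega_2]^{<\omega}\to\omega_2$. Add a Cohen real $r$. Apply Fact \ref{fact_Vel} in $V[r]$ to $r$, $T$ and the club of sets closed under $F$. One of the three resulting sets is not in $V$. Call it $a$, and let $\xi=a\cap\omega_1\in T$. By the countable chain condition, $a\subseteq b$ for some countable $b\subseteq\omega_2$ in $V$.

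The set
\[
K=\{x\subseteq b: x\text{ is closed under }F\text{ and }x\cap\omega_1=\xi\}
\]
is a closed subset of $2^b$, coded in $V$, which gains a new element in $V[r]$. So in $V$ it is uncountable, and hence has size $2^\omega$. Since $b$ is bounded in $\omega_2$, some infinite member of $K$ is not in $\mathcal A$.
\end{proof}

By Fact \ref{fact_Chang}, Theorem \ref{thm_ideals} follows from the next statement. Note that one bounding function works for all $\theta$.

\begin{theorem}\label{thm_bound}
Assume that CH fails. Suppose either that $RP([\omega_2]^\omega)$ holds and $Z=\IC$, or that $SRP(\omega_2)$ holds and $Z=\IS$. Then there are $\phi:\omega_2\to H_{\omega_1}$ and $f:\omega_2\to\omega_2$ such that
\[
\otp(M\cap\theta)\le f(M\cap\omega_2)
\]
whenever $\theta\ge\omega_2$ is regular, $M\prec(H_\theta,\in,\phi)$ and $M\in Z$.
\end{theorem}

\begin{proof}
In both cases $2^\omega=\omega_2$, so we can take $\phi$ to be onto $H_{\omega_1}$. Fix $\alpha<\omega_2$. Let $\mathcal H$ be the set of transitive collapses of all $M$ as in the statement, for all $\theta$, with $M\cap\omega_2=\alpha$. We must bound the heights of the members of $\mathcal H$ below $\omega_2$. Each $H\in\mathcal H$ has size $\omega_1$ and satisfies $H\cap H_{\omega_1}=\phi[\alpha]$.

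If $H\in\mathcal H$ and $\beta\in H$ is an uncountable ordinal, put $\mathcal A(H,\beta)=H\cap[\beta]^\omega$. Projecting $H\cap[H]^\omega$ to $\beta$, we see that $\mathcal A(H,\beta)$ is stationary in $[\beta]^\omega$, and that it contains a club if $Z=\IC$. The following claim is close to the argument behind Viale's Isomorphism Theorem \cite{Viale}.

\begin{claim}\label{clm_few}
For each $\beta\in[\omega_1,\omega_2)$, there are at most $\omega_1$ distinct sets of the form $\mathcal A(H,\beta)$.
\end{claim}

\begin{proof}
Write $\beta$ as the union of a continuous increasing chain $\langle b_\xi:\xi<\omega_1\rangle$ of countably infinite sets. For $H\in\mathcal H$ with $\beta\in H$, let $T_H=\{\xi:b_\xi\in H\}$. This set is stationary, and it contains a club if $Z=\IC$.

Suppose $T_H\cap T_{H'}$ is uncountable, and let $x\in\mathcal A(H,\beta)$. Choose $\xi\in T_H\cap T_{H'}$ with $x\subseteq b_\xi$. The order isomorphism $c:b_\xi\to\otp(b_\xi)$ belongs to both models, and
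\[
c[x]\in H\cap H_{\omega_1}=H'\cap H_{\omega_1}.
\]
So $x\in H'$. By symmetry, $\mathcal A(H,\beta)=\mathcal A(H',\beta)$.

If $Z=\IC$, it follows that there is at most one such set. If $Z=\IS$, distinct such sets give stationary sets $T_H$ with pairwise countable intersections, and the saturation of $NS_{\omega_1}$ proves the claim.
\end{proof}

Let $\mathcal A=\bigcup_{H\in\mathcal H}(H\cap[\omega_2]^\omega)$. If $x\in H\cap[\omega_2]^\omega$, then $x\in\mathcal A(H,\gamma)$ for $\gamma=\max(\omega_1,\sup x+1)$. So Claim \ref{clm_few} gives $|\mathcal A\cap[\beta]^\omega|\le\omega_1$ for every $\beta<\omega_2$.

Fix $e:\omega_2\times\omega_1\to\omega_2$ such that $e(\gamma,\cdot)$ maps $\omega_1$ onto $\gamma$ whenever $\gamma>0$. Let $P$ be the set of $x\in[\omega_2]^\omega\setminus\mathcal A$ which are closed under $e$. By Lemma \ref{lem_thin}, $P$ is projective stationary.

Under $RP([\omega_2]^\omega)$ there is $X\subseteq\omega_2$ with $|X|=\omega_1\subseteq X$ such that $P\cap[X]^\omega$ is stationary. Under $SRP(\omega_2)$, applied to $\{x\in[H_{\omega_2}]^\omega:x\cap\omega_2\in P\}$, there is such an $X$ for which $P\cap[X]^\omega$ contains a club. In either case $X$ is closed under $e$, so it is an ordinal $\beta<\omega_2$.

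If some $H\in\mathcal H$ contained $\beta$, then in either case $P$ would meet $\mathcal A(H,\beta)$. But $P$ is disjoint from $\mathcal A$. So every member of $\mathcal H$ has height at most $\beta$, and we set $f(\alpha)=\beta$.
\end{proof}

\section{Presaturated towers on $\UC$, and under PFA}\label{sec_UC}

We now prove Theorem \ref{thm_UC} by Woodin's method of catching antichains (see \cite[Section 2.5]{Larson}). Let $\delta$ be Woodin and let $U$ be the set of inaccessibles below $\delta$. For $\lambda\in U$ let $I_\lambda$ be the nonstationary ideal restricted to $\UC\cap\wp_{\omega_2}(V_\lambda)$. This set is stationary, since it contains the internally approachable elementary submodels. We may assume that the sets $S$ occurring in conditions are included in $\UC$.

We use the following criterion. A model $M\prec H_\theta$ with $|M|=\omega_1\subseteq M$ is in $\UC$ iff
\begin{equation}\label{eq_crit}
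\cf(\sup(M\cap\nu))>\omega\quad\text{for every regular uncountable }\nu\in M\cup\{\theta\}.
\end{equation}
Necessity is clear. For sufficiency, suppose $\alpha\notin M$ is the supremum of countably many ordinals of $M$. By \eqref{eq_crit} for $\theta$, there is a least $\beta\in M$ above $\alpha$. Then $\nu=\cf(\beta)$ is uncountable and violates \eqref{eq_crit}.

The class $\UC$ is closed under $M\mapsto M\cap V_\lambda$. So the next lemma, which uses the lifting argument of \cite[Proposition 2.4]{FM}, shows that $\vec I=\langle I_\lambda:\lambda\in U\rangle$ is a tower.

\begin{lemma}\label{lem_lift}
Let $\lambda\in U$, let $S\subseteq\UC\cap\wp_{\omega_2}(V_\lambda)$ be stationary, and let $\theta>\lambda$ be regular. Then every expansion $\mathfrak A$ of $(H_\theta,\in)$ in a countable language has an elementary submodel $M\in\UC$ with $M\cap V_\lambda\in S$.
\end{lemma}

\begin{proof}
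Take an increasing chain $\langle X_i:i<\omega_1\rangle$ of elementary submodels of $\mathfrak A$ of size $\lambda$, with $V_\lambda\subseteq X_0$ and $X_i\in X_{i+1}$. Expand its union by the function $i\mapsto X_i$. Since $S$ is stationary, this structure has an elementary submodel $M$ of size $\omega_1$ with $M\cap V_\lambda\in S$. Every $X_i$ is in $M$.

For $\nu\le\lambda$, \eqref{eq_crit} holds because $M\cap V_\lambda\in\UC$. For $\nu>\lambda$, each countable subset of $M\cap\nu$ is included in some $X_i$, and $\sup(X_i\cap\nu)\in M\cap\nu$.
\end{proof}

Let $M\prec V_\delta$ be in $\UC$ and let $\gamma\in M\cap U$. Say that $Y$ is a \emph{$\gamma$-extension} of $M$ if:
\begin{itemize}
\item $Y\prec V_\gamma$ and $Y\in\UC$;
\item $Y$ is closed under every function $V_\gamma\to V_\gamma$ in $M$;
\item $Y\cap V_\alpha=M\cap V_\alpha$ for all $\alpha\in M\cap\gamma$.
\end{itemize}
This depends only on $M\cap V_{\gamma+1}$. Put
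\[
M[Y]=\{h(a):h\in M\text{ is a function on }V_\gamma,\ a\in Y\}.
\]
As usual, $M\subseteq M[Y]\prec V_\delta$ and $M[Y]\cap V_\gamma=Y$. Since $|V_\gamma|=\gamma$, we also have
\begin{equation}\label{eq_sup}
\sup(M[Y]\cap\nu)=\sup(M\cap\nu)\quad\text{for regular }\nu\in M\cup\{\delta\}\text{ above }\gamma .
\end{equation}

\begin{lemma}\label{lem_pcf}
If $Y$ is a $\gamma$-extension of $M$, then $M[Y]\in\UC$.
\end{lemma}

\begin{proof}
We use the following theorem of Shelah (see \cite[Sections 3 and 4]{AM}). If $\mathfrak a$ is a nonempty set of regular cardinals with $|\mathfrak a|<\min\mathfrak a$, then $\mu=\max\pcf(\mathfrak a)$ exists, and $\prod\mathfrak a$ has an increasing cofinal sequence $\langle s_\xi:\xi<\mu\rangle$ modulo the ideal $J=\{\mathfrak c\subseteq\mathfrak a:\pcf(\mathfrak c)\subseteq\mu\}$.

We check \eqref{eq_crit}. It holds for $\nu\le\gamma$ because $Y\in\UC$, and for $\nu=\delta$ by \eqref{eq_sup}. So let $\nu\in M[Y]$ be regular and above $\gamma$. Then $\nu$ belongs to a set $\mathfrak a\in M$ of at most $\gamma$ regular cardinals above $\gamma$. Choose such an $\mathfrak a$ with $\mu=\max\pcf(\mathfrak a)$ least, and take $J$ and $\langle s_\xi:\xi<\mu\rangle$ in $M$. By minimality, no member of $J\cap M$ contains $\nu$.

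Suppose $h_n(a_n)\in M[Y]\cap\nu$ for $n<\omega$, where $h_n\in M$ and $a_n\in Y$. Define $g_n\in M\cap\prod\mathfrak a$ by $g_n(\rho)=\sup(\ran(h_n)\cap\rho)$. By elementarity and \eqref{eq_crit} for $M$, there is $\xi\in M\cap\mu$ with $g_n<_Js_\xi$ for all $n$. Each set $\{\rho:g_n(\rho)\ge s_\xi(\rho)\}$ is in $J\cap M$, so it omits $\nu$. Thus
\[
h_n(a_n)\le g_n(\nu)<s_\xi(\nu)\in M[Y]\cap\nu\quad\text{for all }n.\qedhere
\]
\end{proof}

A set $Y$ \emph{catches} $D\subseteq\PI$ if $Y\cap V_\lambda\in S$ for some $(\lambda,S)\in D\cap Y$. Call $\gamma$ \emph{$D$-strong} if for each $\eta<\delta$ there is an elementary $k:V\to Q$ with critical point $\gamma$ such that
\[
k(\gamma)>\eta,\qquad V_\eta\subseteq Q,\qquad {}^\gamma Q\subseteq Q,\qquad k(D)\cap V_\eta=D\cap V_\eta .
\]
Since $\delta$ is Woodin, for each $D$ there are unboundedly many such $\gamma<\delta$ (see \cite[Section 26]{Kanamori}).

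\begin{lemma}\label{lem_catch}
Let $D\subseteq\PI$ be dense and let $\gamma<\delta$ be $D$-strong. If $M\prec V_\delta$ is in $\UC$ and contains $\gamma$ and $D\cap V_\gamma$, then some $\gamma$-extension of $M$ catches $D\cap V_\gamma$.
\end{lemma}

\begin{proof}
Call $K\subseteq V_{\gamma+1}$ \emph{bad} if no $Y$ which catches $D\cap V_\gamma$ satisfies the three conditions above with $K$ in place of $M$. Let $\gamma^*$ be the next inaccessible, and let $B$ be the set of $M'\in\UC\cap\wp_{\omega_2}(V_{\gamma^*})$ such that $M'\cap V_{\gamma+1}$ is bad. It suffices to show that $B$ is nonstationary, since then $M\cap V_{\gamma^*}\notin B$ by elementarity.

Otherwise choose $(\lambda,S)\in D$ below $(\gamma^*,B)$. Take $k:V\to Q$ as above, with $(\lambda,S)\in V_\eta$. By Lemma \ref{lem_lift}, for large $\theta$ there is $X\prec H_\theta$ in $\UC$ such that $X\cap V_\lambda\in S$ and $X$ contains $(\lambda,S)$, $k(V_\gamma)$ and $k\uh V_{\gamma+1}$. The set $K=X\cap V_{\gamma+1}$ is bad, and $k(K)=k[K]\subseteq X$.

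Let $Y=X\cap k(V_\gamma)$. By the closure of $Q$, we have $Y\in Q$ and $\cf(k(\gamma))>\omega$, so $Y\in\UC$. Also $Y\prec k(V_\gamma)$, and $Y$ is closed under the functions $k(V_\gamma)\to k(V_\gamma)$ in $k(K)$. For $\alpha\in k(K)\cap k(\gamma)=K\cap\gamma$ we have $Y\cap V_\alpha=k(K)\cap V_\alpha$. Finally, $Y$ catches $k(D\cap V_\gamma)$ by way of $(\lambda,S)$. So $k(K)$ is not bad in $Q$, contradicting elementarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_UC}]
By Fact \ref{fact_tower}(3), it suffices to show that every map from $\omega_1^V$ to $\delta$ in the extension is bounded. Let $\dot h$ name such a map and let $(\lambda,S)$ be a condition. Let $D_i$ be the dense set of conditions deciding $\dot h(i)$. Choose an increasing sequence $\langle\gamma_i:i<\omega_1\rangle$ above $\lambda$ with $\gamma_i$ being $D_i$-strong, and choose $\mu\in U$ above all the $\gamma_i$. Let $T$ be the set of $M\in\UC\cap\wp_{\omega_2}(V_\mu)$ such that $M\cap V_\lambda\in S$ and $M$ catches every $D_i\cap V_{\gamma_i}$.

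We show that $T$ is stationary. Given $F:V_\mu^{<\omega}\to V_\mu$, use Lemma \ref{lem_lift} to find $M_0\prec V_\delta$ in $\UC$ with $M_0\cap V_\lambda\in S$, containing $F$, $\lambda$ and $\langle(\gamma_i,D_i\cap V_{\gamma_i}):i<\omega_1\rangle$. Define a continuous chain $\langle M_i:i\le\omega_1\rangle$ by $M_{i+1}=M_i[Y_i]$, where $Y_i$ is a $\gamma_i$-extension of $M_i$ catching $D_i\cap V_{\gamma_i}$. By Lemmas \ref{lem_pcf} and \ref{lem_catch}, we only need to check that $M_i\in\UC$ at limits $i$.

Let $\nu\in M_i\cup\{\delta\}$ be regular and uncountable. It differs from the singular cardinal $\gamma'=\sup_{l<i}\gamma_l$. If $\nu<\gamma'$, then $M_l\cap\nu$ is eventually constant for $l<i$. If $\nu>\gamma'$, then $\sup(M_l\cap\nu)$ is eventually constant by \eqref{eq_sup}. So \eqref{eq_crit} holds for $M_i$.

Now $M_{\omega_1}\cap V_\lambda=M_0\cap V_\lambda$, and $M_{\omega_1}\cap V_{\gamma_i}=Y_i$ for all $i$. So $M_{\omega_1}\cap V_\mu$ is a member of $T$ closed under $F$.

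Thus $(\mu,T)\le(\lambda,S)$ is a condition. By pressing down, each of its extensions is compatible with a member of $D_i\cap V_{\gamma_i}$. So it forces each $\dot h(i)$ to be decided by a condition in $V_\mu$, and hence forces $\dot h$ to be bounded.
\end{proof}

\begin{remark}\label{rem_PFA}
A standard construction shows that $PFA^{+\omega_1}$ cannot replace MM in Corollary \ref{cor_MM}. Let $\kappa$ be supercompact, and let $j$ be an almost huge embedding with critical point $\kappa$, given by a tower of measures of inaccessible height $\delta=j(\kappa)$. Let $G$ be generic for the usual countable support iteration $\mathbb P$ of length $\kappa$ forcing $PFA^{+\omega_1}$.

By the duality theorem in \cite[Section 6]{CV}, the tower induced by $j$ in $V[G]$ is forcing equivalent to $j(\mathbb P)/G$, and its generic ultrapowers are the liftings of $j$. This quotient is a countable support iteration of length $\delta$ of proper posets of size less than $\delta$. It is $\delta$-c.c., so the tower is presaturated. It is proper and hence has the countable covering property, so the tower concentrates on $\IU$.
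\end{remark}

\section{Questions}\label{sec_questions}

Theorem \ref{thm_main} determines the forcing $\PI$, but not the value of $j(\omega_2)$ in the generic ultrapower. Theorem \ref{thm_ideals} gives such information only for $\IS$.

\begin{question}
Is MM consistent with an ideal on $\IU$, or on $G_{\omega_1}$, which bounds its completeness?
\end{question}

Our proof of Theorem \ref{thm_main} uses a sharp for the tower itself, while the hypotheses of Theorem \ref{thm_ideals} concern only subsets of $H_{\omega_2}$.

\begin{question}
Does $SRP(\omega_2)$ alone imply that no tower on $\IU$ is presaturated?
\end{question}

\end{document}
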